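\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Comod{\operatorname{Comod}}
\newcommand\Ver{\operatorname{Ver}}
\def\k{\Bbbk}
\def\ot{\otimes}

\begin{document}

\title[Generation in degree one]{Generation in degree one for coquasitriangular Hopf algebras with arbitrary coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional coquasitriangular Hopf algebra whose dimension is non-zero in the base field. No assumption is made on its coradical. We prove that the subalgebra $A$ generated by the coradical has index a power of $2$, and that $A=H$ if the M\"uger center of $H$ is Tannakian. We also prove that $H$ is generated by the first term of its coradical filtration whenever the M\"uger center of $A$ is cosemisimple, and whenever $8\nmid\dim H$. For general Hopf algebras of dimension non-zero in the field, generation in degree one turns out to be equivalent to its own Morita invariance.
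\end{abstract}

\maketitle

\section*{Introduction}

The Lifting method reconstructs a Hopf algebra $H$ from the terms $H_0\subset H_1$ of its coradical filtration, so it needs to know that $H_1$ generates $H$. When this happens we say that $H$ is \emph{generated in degree one}. Andruskiewitsch and Schneider conjectured that every finite-dimensional pointed Hopf algebra in characteristic zero has this property \cite[Conjecture 1.4]{AS}. The conjecture was established, among other cases,
\begin{itemize}
\item for cotriangular Hopf algebras \cite{AEG},
\item for braidings of standard type \cite{AG}, and then over all abelian groups \cite{An},
\item in odd dimension \cite{AHV}.
\end{itemize}
A proof in general has been proposed by Xiong \cite{X2}, who also studied the problem in characteristic not dividing the dimension \cite{X1}.

A classification of all finite-dimensional Hopf algebras must deal with coradicals that are not subalgebras, see \cite{AC}. The conjecture then takes the following form.

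\begin{question}
Is every finite-dimensional Hopf algebra, of dimension non-zero in the base field, generated in degree one?
\end{question}

Our main result, Theorem \ref{thm:main}, concerns coquasitriangular Hopf algebras, with arbitrary coradical and in any characteristic not dividing the dimension. It shows that the coradical alone generates $H$ up to an index that is a power of $2$. It answers the Question affirmatively unless the Hopf subalgebra generated by $H_0$ has a non-cosemisimple M\"uger center.

This is a partial answer. We know of no coquasitriangular Hopf algebra of dimension non-zero in the field that is generated by its coradical and has a non-cosemisimple M\"uger center, but we cannot exclude one. The Question is therefore not settled here, even for all coquasitriangular Hopf algebras.

The closest earlier results are in characteristic zero. Pointed braided categories with a fiber functor were classified by Bontea and Nikshych \cite{BN}. Simple projective objects exist in factorizable pivotal categories, by Gainutdinov and Runkel \cite{GR}, and in braided categories whose dimension has odd norm, by Etingof, Gelaki, Nikshych and Ostrik \cite[Theorem B]{EGNO2}. A finite tensor category with a simple projective object is generated by its simple objects, so these two cases of our theorem follow from \cite{GR,EGNO2}. Our argument needs neither a pivotal structure nor a simple projective object. It applies Shimizu's form \cite{Sh} of M\"uger's centralizer theorem to the subcategory generated by the simple objects.

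Section 1 collects the facts that we use about centralizers and cotriangular Hopf algebras. In Section 2 we determine the centralizer of the coradical and prove the main theorem. Section 3 contains the consequences for Hopf algebras without a braiding.

\section{Preliminaries}

\subsection{Conventions}
The field $\k$ is algebraically closed, of characteristic $p\geq 0$. All Hopf algebras and comodules are finite-dimensional. The condition $p\nmid\dim H$ is empty if $p=0$. By the Nichols--Zoeller theorem, the index $[H:K]=\dim H/\dim K$ of a Hopf subalgebra $K$ is an integer, so the condition passes to Hopf subalgebras.

The subalgebras $\k\langle H_0\rangle$ and $\k\langle H_1\rangle$ generated by $H_0$ and $H_1$ are Hopf subalgebras. The first is the \emph{Hopf coradical} of \cite{AC}.

Hopf subalgebras of $H$ correspond to the full tensor subcategories of $\Comod H$ that are closed under subquotients. Under this correspondence $\k\langle H_0\rangle$ is generated by the simple objects, and $\k\langle H_1\rangle$ by the objects of Loewy length at most two. Hence generation in degree one depends only on the tensor category $\Comod H$.

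\subsection{Centralizers}
Let $(H,r)$ be coquasitriangular. Thus $r:H\ot H\to\k$ is an invertible skew pairing such that
\begin{equation}\label{eq:quasicomm}
r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}),\qquad a,b\in H.
\end{equation}
It defines a braiding $c$ on $\Comod H$. We put $M_{X,Y}=c_{Y,X}c_{X,Y}$. The Hopf algebra is \emph{cotriangular} if $M_{X,Y}=\id$ for all $X,Y$.

Let $K$ be a Hopf subalgebra. The comodules $Y$ such that $M_{X,Y}=\id$ for all $X\in\Comod K$ are the comodules over a Hopf subalgebra $K'$, the \emph{centralizer} of $K$. The \emph{M\"uger center} of $K$ is the cotriangular Hopf algebra $K\cap K'$. In particular, that of $H$ is $H'$.

The next statement is proved in \cite[\S4]{Sh} for braided finite tensor categories over any algebraically closed field, in terms of Frobenius--Perron dimensions. We write $K\vee L$ for the Hopf subalgebra generated by $K$ and $L$.

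\begin{theorem}[Shimizu]
For all Hopf subalgebras $K,L$ of $H$,
\begin{align}
\dim K\,\dim K'&=\dim H\,\dim(K\cap H'),\label{eq:centralizer}\\
\dim (K\vee L)\,\dim(K\cap L)&=\dim K\,\dim L.\label{eq:join}
\end{align}
\end{theorem}

\subsection{Cotriangular Hopf algebras}
Let $\mathcal G$ be a finite supergroup scheme, and let $z\in\mathcal G(\k)$ satisfy $z^2=1$ and act on $\mathcal G$ by the parity automorphism. We denote by $\Rep(\mathcal G,z)$ the symmetric category of super representations on which $z$ acts by parity. We call it \emph{Tannakian} if $z=1$.

\begin{pro}\label{pro:cotriangular}
Let $Z$ be a cotriangular Hopf algebra with $p\nmid\dim Z$.
\begin{enumerate}
\item[(a)] $Z_0$ is a Hopf subalgebra, and $\Comod Z_0\simeq\Rep(G,z)$ for a finite group $G$ with $p\nmid|G|$.
\item[(b)] $Z$ is generated in degree one.
\item[(c)] $\dim Z=2^n|G|$ for some $n\geq0$, and $n=0$ if $z=1$.
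\end{enumerate}
\end{pro}

For $p=0$ this is well known \cite{AEG,D}. We include the proof to cover $p>0$. This is the only place where the recent results \cite{CF,O} are used.

\begin{proof}
We first show that $\Comod Z$ has a symmetric tensor functor to super vector spaces, or to vector spaces if $p=2$. For $p=0$ this is Deligne's theorem \cite{D}.

For $p>0$, every finite symmetric tensor category has a symmetric tensor functor to a higher Verlinde category $\Ver_{p^m}$ \cite{CF,O}. Let $\mathcal D$ be its image. Since $\Comod Z$ is integral, $\mathcal D$ is integral and its dimension divides $\dim Z$ \cite[\S6.2]{EGNO}. Apart from $\mathrm{Vec}$ and $\mathrm{sVec}$, the tensor subcategories of $\Ver_{p^m}$ are $\Ver_{p^j}$ and $\Ver_{p^j}^+$ with $j\leq m$ \cite[\S4]{BEO}. The only further integral one is $\Ver_4^+$, which has dimension $2$ and occurs for $p=2$. It is excluded because $p\nmid\dim Z$.

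By reconstruction, $\Comod Z\simeq\Rep(\mathcal G,z)$ with $\dim\mathcal O(\mathcal G)=\dim Z$. As a superalgebra, $\mathcal O(\mathcal G)\simeq\mathcal O(G)\ot\Lambda(W^*)$, where $G$ is the even subgroup scheme and $W$ is the odd part of the Lie superalgebra \cite{Ma}. The order of $G$ divides $\dim Z$, so $G$ is an ordinary finite group of order not divisible by $p$.

The Lie superalgebra of $\mathcal G$ is then purely odd, hence abelian. Thus $\Rep(\mathcal G,z)$ is the category of modules over $\Lambda(W)\rtimes\k G$, with $W$ primitive and odd. The radical of this algebra is the Hopf ideal generated by $W$, which gives (a). Its dual $\mathcal O(G)\ot\Lambda(W^*)$ is generated by $\mathcal O(G)\ot(\k\oplus W^*)$, which gives (b). Finally, $z$ acts on $W$ by $-1$, so (c) holds with $n=\dim W$.
\end{proof}

\section{Generation in degree one}

In this Section $(H,r)$ is a coquasitriangular Hopf algebra with $p\nmid\dim H$. We put
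$$A=\k\langle H_0\rangle,\qquad K=\k\langle H_1\rangle,\qquad T=A'.$$
By the hexagon axioms and naturality, the $T$-comodules are exactly the $H$-comodules that centralize every simple $H$-comodule. We shall describe $T$ and then recover the index of $A$ from \eqref{eq:centralizer}.

The Hopf algebra $T$ need not be cotriangular, but its associated graded Hopf algebra is.

\begin{pro}\label{pro:T}
The coradical $T_0$ is a Hopf subalgebra, and $\Comod T_0\simeq\Rep(G,z)$ for a finite group $G$ with $p\nmid|G|$. Moreover, $T$ is generated in degree one, and $\dim T=2^t|G|$ with $t=0$ if $z=1$.
\end{pro}

\begin{proof}
Since $T_0\subseteq H_0\subseteq A$, the coalgebra $T_0$ is also the coradical of the cotriangular Hopf algebra $A\cap T$. The first assertion follows from Proposition \ref{pro:cotriangular}(a).

Consequently the coradical filtration of $T$ is a Hopf algebra filtration. Let $\pi:\gr T\to T_0$ be the projection onto degree zero, and put $r_0=r\circ(\pi\ot\pi)$. Since $\pi$ is a Hopf algebra map, $r_0$ is an invertible skew pairing on $\gr T$.

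We check \eqref{eq:quasicomm} for $r_0$. Take $a\in T_m$ and $b\in T_n$, so that
$$\Delta(a)\in\sum_i T_i\ot T_{m-i},\qquad \Delta(b)\in\sum_j T_j\ot T_{n-j}.$$
Both sides of \eqref{eq:quasicomm} lie in $T_{m+n}$. Modulo $T_{m+n-1}$, only the terms with $i=j=0$ contribute to the left-hand side, and only those with $i=m$ and $j=n$ contribute to the right-hand side. In these terms $r$ is evaluated on $T_0\ot T_0$. The resulting identity in $T_{m+n}/T_{m+n-1}$ is \eqref{eq:quasicomm} for $r_0$ and the classes of $a$ and $b$.

So $(\gr T,r_0)$ is coquasitriangular. It is cotriangular because $(T_0,r)$ is. Its coradical is $T_0$ and its dimension is $\dim T$. Proposition \ref{pro:cotriangular} now gives the formula for $\dim T$, and shows that $\gr T$ is generated by its components of degrees $0$ and $1$. By induction on $n$ we get $T_n\subseteq\k\langle T_1\rangle$ for all $n$.
\end{proof}

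We keep $G$, $z$ and $t$ for the rest of the Section. The next Lemma says that a simple comodule centralizing all simple comodules centralizes all comodules.

\begin{lem}\label{lem:transparent}
$T_0$ is the coradical of $H'$.
\end{lem}

\begin{proof}
As $H'\subseteq T$, it is enough to show that $T_0\subseteq H'$. Let $X\in\Comod T_0$ and $Y\in\Comod H$. By naturality, $M_{X,Y}$ preserves the filtration of $X\ot Y$ induced by a composition series of $Y$. It is the identity on the successive quotients, because $X$ centralizes the simple comodules. Hence $M_{X,Y}$ is unipotent.

Let $F=\int^{U\in\Comod T_0}U^*\ot U$ be the coend of $\Comod T_0$, and let $\delta_X:X\to X\ot F$ be the universal coaction. By the universal property of $F$, there is a unique morphism $\rho_Y:F\ot Y\to Y$ such that
$$M_{X,Y}=(\id_X\ot\rho_Y)(\delta_X\ot\id_Y)\qquad\text{for all }X\in\Comod T_0.$$
By the hexagon axioms, $\rho_Y$ is an action of the algebra $F$. It is the usual action defined by the Hopf pairing of the coend, see \cite[\S3]{Sh}. It follows that, for every $n\geq1$,
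$$M_{X,Y}^n=(\id_X\ot\rho_Y)(\id_X\ot\id_F^{*n}\ot\id_Y)(\delta_X\ot\id_Y),$$
where $\id_F^{*n}$ is the $n$-th convolution power of the identity.

Under the equivalence $\Comod T_0\simeq\Rep(G,z)$, the Hopf algebra $F$ is the algebra of functions on $G$ with the conjugation action, and $\id_F^{*n}$ sends $f$ to $g\mapsto f(g^n)$. For $n=|G|$ this is the counit followed by the unit. Therefore $M_{X,Y}^{|G|}=\id$. Since $M_{X,Y}$ is unipotent and $p\nmid|G|$, we conclude that $M_{X,Y}=\id$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a finite-dimensional coquasitriangular Hopf algebra with $p\nmid\dim H$, and let $A=\k\langle H_0\rangle$ and $K=\k\langle H_1\rangle$.
\begin{enumerate}
\item[(a)] The index $[H:A]$ is a power of $2$.
\item[(b)] If $\Comod H'$ is Tannakian, or if $4\nmid\dim H$, then $H$ is generated by its coradical.
\item[(c)] If the M\"uger center of $A$ is contained in $H'$, then $H$ is generated in degree one. This is the case if the M\"uger center of $A$ is cosemisimple.
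\item[(d)] In general $[H:K]=2^k$, and if $k>0$ then $2^{2k+1}$ divides $\dim H$. In particular, $H$ is generated in degree one if $8\nmid\dim H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transparent} we have a chain of Hopf subalgebras
$$T_0\subseteq A\cap H'\subseteq A\cap T\subseteq T.$$
By Proposition \ref{pro:T} and the Nichols--Zoeller theorem, their dimensions are
$$|G|,\quad 2^d|G|,\quad 2^s|G|,\quad 2^t|G|,\qquad\text{with } 0\leq d\leq s\leq t.$$
Formula \eqref{eq:centralizer}, applied to $A$, gives
\begin{equation}\label{eq:indexA}
[H:A]=\frac{\dim T}{\dim(A\cap H')}=2^{t-d}.
\end{equation}
This proves (a).

Suppose that $H\neq A$. Then $t>0$, so $z\neq1$ by Proposition \ref{pro:T}. As $\Comod H'$ contains $\Rep(G,z)$, it is not Tannakian. Also $|G|$ is even, so $\dim T=2^t|G|$ is divisible by $4$, and so is $\dim H$. This proves (b).

By Proposition \ref{pro:T}, $T$ is generated by $T_1\subseteq H_1$. Hence $A\vee T\subseteq K$. Formula \eqref{eq:join} gives $\dim(A\vee T)=2^{t-s}\dim A$. Together with \eqref{eq:indexA}, this yields
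\begin{equation}\label{eq:indexAT}
[H:A\vee T]=2^{s-d}.
\end{equation}
The M\"uger center of $A$ is $A\cap T$. If it is contained in $H'$, then $s=d$ and $H=A\vee T=K$. If it is cosemisimple, then it equals $T_0$, which is contained in $H'$. This proves (c).

Finally, \eqref{eq:indexAT} shows that $[H:K]=2^k$ with $k\leq s-d$. The integer $2^s|G|$ divides $\dim A$, so $2^{s+t-d}|G|$ divides $\dim H$ by \eqref{eq:indexA}. Here $s\geq k$ and $t-d\geq k$. If $k>0$, then $t>0$ and $|G|$ is even. This proves (d).
\end{proof}

The hypothesis on the characteristic cannot be dropped: for $p>0$, the commutative Hopf algebra $\k[x]/(x^{p^2})$ with $x$ primitive is not generated in degree one. Sweedler's Hopf algebra shows that (b) fails in dimension $4$. Its tensor powers show that every power of $2$ occurs in (a).

\begin{cor}
Let $H$ be as in Theorem \ref{thm:main}, and assume that $H_0$ is a subalgebra. Then $H$ is generated in degree one and $[H:H_0]$ is a power of $2$. If moreover $\Comod H'$ is Tannakian or $4\nmid\dim H$, then $H$ is cosemisimple.
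\end{cor}

\begin{proof}
Here $A=H_0$ is cosemisimple, and so is its M\"uger center. Apply parts (a), (b) and (c) of the Theorem.
\end{proof}

\section{Hopf algebras without a braiding}

Let now $H$ be any finite-dimensional Hopf algebra with $p\nmid\dim H$, and let $D(H)$ be its Drinfeld double.

\begin{pro}\label{pro:double}
The Hopf algebra $D(H)^*$ is generated by its coradical. Equivalently, every Yetter--Drinfeld module over $H$ is a subquotient of a direct sum of tensor products of simple ones.
\end{pro}

\begin{proof}
The Hopf algebra $D(H)^*$ is coquasitriangular, of dimension $(\dim H)^2$. Its M\"uger center is $\k$ because $D(H)$ is factorizable. Thus Theorem \ref{thm:main}(b) applies.
\end{proof}

Two Hopf algebras are \emph{Morita equivalent} if their categories of comodules are Morita equivalent in the sense of \cite[\S7.12]{EGNO}. Such Hopf algebras have the same dimension.

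\begin{cor}
For Hopf algebras of dimension not divisible by $p$, the following are equivalent:
\begin{enumerate}
\item[(i)] All of them are generated in degree one.
\item[(ii)] Generation in degree one is invariant under Morita equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $\mathcal C=\Comod H$. The category $\mathcal C\boxtimes\mathcal C^{\mathrm{op}}=\Comod(H\ot H^{\mathrm{op}})$, where $\mathrm{op}$ reverses the tensor product, is Morita equivalent to the Drinfeld center of $\mathcal C$ \cite[\S7.13]{EGNO}. The center is generated by its simple objects, by Proposition \ref{pro:double}. So $H\ot H^{\mathrm{op}}$ is generated in degree one.

The first term of its coradical filtration is $H_1\ot H_0+H_0\ot H_1$. It generates the subalgebra $\k\langle H_1\rangle\ot\k\langle H_1\rangle^{\mathrm{op}}$. Hence $\k\langle H_1\rangle=H$.
\end{proof}

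\end{document}
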